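\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\Deg}{\mathrm{Deg}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Lichnerowicz rigidity for Steklov eigenvalues]{A short proof of the Lichnerowicz-type estimate and rigidity for Steklov eigenvalues on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short and self-contained proof of the theorem of Shi and Yu which bounds the first positive Steklov eigenvalue of a weighted graph under the condition $\CD(K,n)$ and determines all cases of equality.
\end{abstract}
\maketitle

\section{Introduction}
On a closed $n$-dimensional Riemannian manifold with Ricci curvature at least $K>0$, the positive eigenvalues of the Laplacian are at least $\frac{nK}{n-1}$ by a theorem of Lichnerowicz \cite{LI}, and Obata \cite{OB} showed that only the round sphere attains this bound. The estimate carries over to graphs when curvature is understood in the sense of Bakry--\'Emery \cite{BE}; see \cite{BCLL,KKRT}. Its equality case for $n=\infty$ is studied in \cite{LMP,DLZ}.

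Steklov eigenvalues on graphs go back to Hua--Huang--Wang \cite{HHW} and Hassannezhad--Miclo \cite{HM}. Shi and Yu \cite{SY} proved that they obey the same bound and characterized the weighted graphs attaining it. Our aim is to simplify their proof. We begin with the notation.

Let $(G,m,w)$ be a finite, simple, connected graph with vertex set $V$, positive vertex measure $m$ and positive edge weight $w$. We put $w_{xy}=0$ when $x$ and $y$ are not adjacent. For $u,v\in\R^V$ and $S\subset V$, write
\[
\ip{u,v}_S=\sum_{x\in S}u(x)v(x)m_x,\qquad
\ip{du,du}=\frac12\sum_{x,y\in V}(u(y)-u(x))^2w_{xy},
\]
and $V_S=\ip{1,1}_S$. The subscript of $\ip{u,v}_S$ is dropped when $S=V$. The weighted degree and the Laplacian are
\[
\Deg(x)=\frac1{m_x}\sum_{y\in V}w_{xy},\qquad
\Delta u(x)=\frac1{m_x}\sum_{y\in V}(u(y)-u(x))w_{xy}.
\]
The operator $\Delta$ is self-adjoint, and $\ip{du,du}=-\ip{\Delta u,u}$. We denote by $\mu_2$ the least positive eigenvalue of $-\Delta$. Set
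\[
\Gamma(u,v)=\tfrac12\big(\Delta(uv)-u\Delta v-v\Delta u\big),\qquad
\Gamma_2(u)=\tfrac12\Delta\Gamma(u)-\Gamma(u,\Delta u),
\]
where $\Gamma(u)=\Gamma(u,u)$. Explicitly, $\Gamma(u)(x)=\frac1{2m_x}\sum_y(u(y)-u(x))^2w_{xy}$. The condition $\CD(K,n)$ says that
\[
Q(f):=\Gamma_2(f)-\frac1n(\Delta f)^2-K\Gamma(f)\geq0
\]
at every vertex, for every $f\in\R^V$. Throughout, $K>0$, $1<n\leq\infty$, and
\[
\lambda=\frac{nK}{n-1},\qquad D=\frac{(n+2)K}{n-1}.
\]
For $n=\infty$ we read $\frac1n=\frac1{n-2}=0$ and $\lambda=D=K$. In all cases,
\begin{equation}\label{eq-constants}
K=\lambda-\frac\lambda n,\qquad D=\lambda+\frac{2\lambda}n.
\end{equation}

A boundary of $G$ is a set $B\subset V$ of pairwise nonadjacent vertices, and its complement $\Omega$ is the interior. We assume $|B|\geq2$. The Dirichlet-to-Neumann map extends a function on $B$ to the function $u$ with $\Delta u=0$ on $\Omega$ and returns $(-\Delta u)|_B$. Its eigenvalues $0=\sigma_1<\sigma_2\leq\cdots\leq\sigma_{|B|}$ are the Steklov eigenvalues. The harmonic extension $u$ of an eigenfunction for $\sigma_2$ satisfies
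\begin{equation}\label{eq-Steklov}
\ip{u,1}_B=0,\qquad \ip{du,du}=\sigma_2\ip{u,u}_B.
\end{equation}
The operators of the weighted graph induced on $\Omega$ are written $\Delta_\Omega$, $\Gamma^\Omega$ and $\Gamma_2^\Omega$, and $\bar g=\ip{g,1}_\Omega/V_\Omega$ is the mean of $g$ over $\Omega$.

The three results to be proved are Theorems 1.2--1.4 of \cite{SY}. The first is the estimate.

\begin{thm}\label{thm-estimate}
If a connected weighted finite graph with boundary satisfies $\CD(K,n)$, then $\sigma_2\geq\frac{nK}{n-1}$.
\end{thm}

For the unit weight, $m\equiv1$ and $w\equiv1$, equality leaves three graphs.

\begin{thm}\label{thm-unit}
Suppose that equality holds in Theorem \ref{thm-estimate} and that $G$ has the unit weight. Then either $(K,n)=(\frac12,2)$ and $G$ is a path on three vertices, or $(K,n)=(2,\infty)$ and $G$ is a $4$-cycle with at most one diagonal added. In each case $B$ is a pair of nonadjacent vertices.
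\end{thm}

The main result is the characterization of equality for arbitrary weights.

\begin{thm}\label{thm-general}
A connected weighted finite graph with boundary satisfies both $\CD(K,n)$ and $\sigma_2=\frac{nK}{n-1}$ if and only if the following hold:
\begin{enumerate}
\item $B$ consists of two vertices $1,2$, each adjacent to all of $\Omega$;
\item $m_1=m_2$, and $w_{1x}=w_{2x}=:w_x$ for all $x\in\Omega$;
\item $\Deg(1)=\Deg(2)=\lambda$;
\item $2w_x/m_x=D$ for all $x\in\Omega$;
\item either $n=2$ and $|\Omega|=1$, or $n>2$ and
\begin{equation}\label{eq-interior}
\Gamma_2^\Omega(f)(x)+\frac{3\lambda}{n}\Gamma^\Omega(f)(x)+\frac{\lambda D}{4}\overline{f^2}-\frac{\lambda^2}{2}(\bar f)^2
\geq\frac{\big(\Delta_\Omega f(x)+\lambda\bar f\big)^2}{n-2}
\end{equation}
whenever $x\in\Omega$, $f\in\R^\Omega$ and $f(x)=0$.
\end{enumerate}
\end{thm}

By (3) and (4), $\lambda\bar g=\frac{D}{2m_1}\ip{g,1}_\Omega$. Hence \eqref{eq-interior} expands to
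\[
\begin{split}
&\Gamma_2^\Omega(f)(x)-\frac{(\Delta_\Omega f(x))^2}{n-2}+\frac{3K}{n-1}\Gamma^\Omega(f)(x)+\frac{D^2}{8m_1}\ip{f,f}_\Omega\\
&\qquad-\frac{D}{(n-2)m_1}\ip{f,1}_\Omega\,\Delta_\Omega f(x)-\frac{nD^2}{8(n-2)m_1^2}\ip{f,1}_\Omega^2\geq0,
\end{split}
\]
which is the inequality in \cite{SY}. The statement there takes $\CD(K,n)$ as a standing hypothesis, but its proof also shows that (1)--(5) imply $\CD(K,n)$, so we have included this implication. Theorems 1.5--1.7 of \cite{SY} are consequences of Theorem \ref{thm-general}.

Theorem \ref{thm-estimate} by itself already has a very short proof, through the comparison $\sigma_2\geq\mu_2$ of \cite{SY2}. We use that argument and claim no improvement on it. The simplification concerns the rigidity, which takes up most of \cite{SY} and for which we know no other earlier proof.

In \cite{SY}, (1)--(4) are obtained from a midpoint identity for vertices at distance two, adapted from \cite{LMP}, followed by two shortest-path arguments, an argument excluding zeros of the eigenfunction on $B$, and a maximum and minimum principle on $\Omega$. We replace all of these by one observation, used twice: for an extremal function $u$, the function $\Gamma(u)+\frac\lambda nu^2$ is constant, so $u$ has no zero on $B$. The first use gives $\Deg=\lambda$ on $B$. This makes a function supported on just two boundary vertices extremal, and the second use gives $|B|=2$ together with the weights. For (5), Shi and Yu expand $\Gamma(f,g)$, $\Delta\Gamma(f)$ and $\Gamma(f,\Delta f)$ at each type of vertex. We reach equivalent formulas for $Q(f)$ by taking the Laplacian of one auxiliary function.

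We would like to point out that the function $|\nabla u|^2+\frac\lambda nu^2$ is a classical tool in proofs of Obata's theorem. On graphs, Chung--Lin--Yau \cite{CLY} applied the maximum principle to functions of this form, and its constancy for $n=\infty$ is due to Liu--M\"unch--Peyerimhoff \cite[Theorem 2.1]{LMP}. So we do not regard Lemma \ref{lem-constant} below as new; our contribution is the way it is used. Curvature at a vertex joined to all of a given graph was also studied by Lakzian--McGuirk \cite{LM}. None of these results is assumed in what follows.

Section 2 contains the estimate, the necessity of (1)--(4) and the case of the unit weight. Section 3 completes the proof of Theorem \ref{thm-general}.

\section{The estimate and rigidity for the unit weight}
In this section, the graph is assumed to satisfy $\CD(K,n)$. We start with the Laplacian eigenfunctions.

\begin{lem}\label{lem-constant}
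One has $\mu_2\geq\lambda$. If $\Delta u=-\lambda u$, then $\Gamma(u)+\frac\lambda nu^2$ is constant.
\end{lem}
\begin{proof}
Let $\Delta u=-\mu u$. By the definitions, $\Gamma_2(u)=\frac12\Delta\Gamma(u)+\mu\Gamma(u)$ and $(\Delta u)^2=\mu\Gamma(u)-\frac\mu2\Delta(u^2)$. Therefore
\[
0\leq Q(u)=\frac12\Delta\Big(\Gamma(u)+\frac\mu nu^2\Big)+\Big(1-\frac1n\Big)(\mu-\lambda)\Gamma(u).
\]
Summing against $m$ removes the first term, so $\mu\geq\lambda$ if $u$ is not constant. If $\mu=\lambda$, then $\Gamma(u)+\frac\lambda nu^2$ is subharmonic on a finite connected graph, hence constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-estimate}]
Let $u\in\R^V$ satisfy $\ip{u,1}_B=0$, and let $c$ be its mean over $V$. Since $\mu_2\geq\lambda$,
\begin{equation}\label{eq-chain}
\begin{split}
\ip{du,du}&\geq\lambda\ip{u-c,u-c}\\
&=\lambda\big(\ip{u,u}_B+c^2V_B+\ip{u-c,u-c}_\Omega\big)\geq\lambda\ip{u,u}_B.
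\end{split}
\end{equation}
Now take $u$ as in \eqref{eq-Steklov}.
\end{proof}

We call a nonzero $u\in\R^V$ \emph{extremal} if $\ip{u,1}_B=0$ and $\ip{du,du}=\lambda\ip{u,u}_B$. It is not required to be harmonic on $\Omega$.

\begin{lem}\label{lem-extremal}
Let $u$ be extremal. Then $u=\Delta u=0$ on $\Omega$, and
\begin{equation}\label{eq-extremal}
\Deg(b)=\lambda,\qquad Du(b)^2=2\Gamma(u)(x)>0\qquad\text{for all }b\in B,\ x\in\Omega.
\end{equation}
\end{lem}
\begin{proof}
Both inequalities in \eqref{eq-chain} are equalities. The second gives $c=0$ and $u|_\Omega=0$, and the first then gives $\Delta u=-\lambda u$. By Lemma \ref{lem-constant}, $P=\Gamma(u)+\frac\lambda nu^2$ is a constant, which is positive because $u$ is not constant. As $u$ vanishes at all neighbors of $b\in B$,
\[
P=\Big(\frac{\Deg(b)}2+\frac\lambda n\Big)u(b)^2,\qquad \lambda u(b)=-\Delta u(b)=\Deg(b)u(b).
\]
The first identity shows that $u(b)\neq0$, so the second yields $\Deg(b)=\lambda$. Thus $2P=Du(b)^2$. Finally, $P=\Gamma(u)$ on $\Omega$.
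\end{proof}

The structure of the graph follows by applying this lemma twice.

\begin{lem}\label{lem-structure}
If $\sigma_2=\lambda$, then (1)--(4) of Theorem \ref{thm-general} hold.
\end{lem}
\begin{proof}
The function in \eqref{eq-Steklov} is extremal, so $\Deg=\lambda$ on $B$. Choose two vertices $1,2\in B$, and let $v(1)=1$, $v(2)=-m_1/m_2$ and $v=0$ elsewhere. Then $\ip{v,1}_B=0$ and, since $1$ and $2$ are not adjacent,
\[
\ip{dv,dv}=\sum_{b\in B}\Deg(b)v(b)^2m_b=\lambda\ip{v,v}_B.
\]
So $v$ is extremal too. By \eqref{eq-extremal}, $v^2$ is constant on $B$, which forces $B=\{1,2\}$ and $m_1=m_2$. For $x\in\Omega$, Lemma \ref{lem-extremal} now reads
\[
0=\Delta v(x)=\frac{w_{1x}-w_{2x}}{m_x},\qquad D=2\Gamma(v)(x)=\frac{w_{1x}+w_{2x}}{m_x}.
\]
Hence $w_{1x}=w_{2x}=Dm_x/2>0$.
\end{proof}

The case of the unit weight is then settled by counting, as in \cite{SY}.

\begin{proof}[Proof of Theorem \ref{thm-unit}]
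By Lemma \ref{lem-structure}, $\lambda=|\Omega|$ and $D=2$, so $2/|\Omega|=1+2/n$. Either $|\Omega|=1$ and $(K,n)=(\frac12,2)$, or $|\Omega|=2$ and $(K,n)=(2,\infty)$. In view of (1), these are the graphs listed.
\end{proof}

\section{Rigidity for arbitrary weights}
In this section, we compute $Q$ on a graph satisfying (1)--(4), with no curvature assumption. Put $\hat g=\frac12(g(1)+g(2))$. By (3) and (4), $w_x/m_1=\lambda m_x/V_\Omega$, so every $g\in\R^V$ satisfies
\begin{equation}\label{eq-Laplacian}
\Delta g=\Delta_\Omega g+D(\hat g-g)\ \text{ on }\Omega,\qquad \Delta g=\lambda(\bar g-g)\ \text{ on }B.
\end{equation}
Adding a constant to $f$ does not change $Q(f)$, so it suffices to evaluate $Q(f)$ at a zero of $f$.

\begin{lem}\label{lem-Q}
Assume (1)--(4), and let $f\in\R^V$ vanish at $x$. If $x\in B$, then
\begin{equation}\label{eq-Q-boundary}
Q(f)(x)=\lambda\overline{\Gamma^\Omega(f)}+\frac{\lambda D}2(\hat f-\bar f)^2+\frac{2\lambda^2}{n}\Big(\overline{f^2}-(\bar f)^2\Big).
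\end{equation}
If $x\in\Omega$, then
\begin{equation}\label{eq-Q-interior}
Q(f)(x)=R+\frac12(t-\ell)^2-\frac{t^2}n,
\end{equation}
where $R$ is the left side of \eqref{eq-interior}, $\ell=\Delta_\Omega f(x)+\lambda\bar f$ and $t=\Delta_\Omega f(x)+D\hat f$.
\end{lem}
\begin{proof}
Let $H=\Gamma(f)-f\Delta f=\frac12\Delta(f^2)-2f\Delta f$, and define $H^\Omega$ in the same way on the induced graph. On any weighted graph, the definitions give
\begin{equation}\label{eq-zero}
2\Gamma(f)=\Delta(f^2),\qquad 2\Gamma_2(f)=\Delta H+(\Delta f)^2\qquad\text{at a zero of }f,
\end{equation}
because $2\Gamma(f,\Delta f)=\Delta(f\Delta f)-(\Delta f)^2$ there. So, with $F=H-Kf^2$,
\begin{equation}\label{eq-QF}
2Q(f)(x)=\Delta F(x)+\Big(1-\frac2n\Big)(\Delta f(x))^2.
\end{equation}
Applying \eqref{eq-Laplacian} to $f$ and $f^2$, and using $3\lambda-2K=D$, we find
\[
F=\begin{cases}
H^\Omega+\frac D2\widehat{f^2}-2D\hat ff+\big(\frac{3D}2-K\big)f^2&\text{on }\Omega,\\[4pt]
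\frac\lambda2\overline{f^2}-2\lambda\bar ff+\frac D2f^2&\text{on }B.
\end{cases}
\]
It remains to apply \eqref{eq-Laplacian} to $F$.

Let $x\in B$. Then $\widehat{f^2}=2(\hat f)^2$. Also $\overline{H^\Omega}=2\overline{\Gamma^\Omega(f)}$ by summation by parts, and $\frac{3D}2-K-\frac\lambda2=\frac{4\lambda}n$ by \eqref{eq-constants}. Hence
\[
\Delta F(x)=\lambda\big(\bar F-F(x)\big)=\lambda\Big(2\overline{\Gamma^\Omega(f)}+D(\hat f)^2-2D\hat f\bar f+\frac{4\lambda}n\overline{f^2}\Big).
\]
Since $\Delta f(x)=\lambda\bar f$ and $(1-\frac2n)\lambda=D-\frac{4\lambda}n$, \eqref{eq-QF} becomes \eqref{eq-Q-boundary}.

Let $x\in\Omega$ and $a=\Delta_\Omega f(x)$. By the formula for $F$, and \eqref{eq-zero} on the induced graph,
\begin{align*}
\Delta_\Omega F(x)&=2\Gamma_2^\Omega(f)(x)-a^2-2D\hat fa+(3D-2K)\Gamma^\Omega(f)(x),\\
\hat F-F(x)&=\frac\lambda2\overline{f^2}-2\lambda\bar f\hat f-\Gamma^\Omega(f)(x).
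\end{align*}
As $D-K=\frac{3\lambda}n$, $D\hat f=t-a$ and $\lambda\bar f=\ell-a$, it follows that
\[
\Delta F(x)=2R+(\ell-a)^2-a^2-2(t-a)\ell=2R+\ell^2-2t\ell.
\]
Since $\Delta f(x)=t$, \eqref{eq-QF} becomes \eqref{eq-Q-interior}.
\end{proof}

We can now finish the proof of the main result.

\begin{proof}[Proof of Theorem \ref{thm-general}]
By Lemma \ref{lem-structure}, we may assume (1)--(4) in both directions. The function equal to $1$ and $-1$ at the two boundary vertices and to $0$ on $\Omega$ satisfies $\Delta v=-\lambda v$ by \eqref{eq-Laplacian}. It is harmonic on $\Omega$ and $|B|=2$, so $\sigma_2=\lambda$. We are left to show that $\CD(K,n)$ is equivalent to (5).

At the boundary vertices the curvature condition always holds, because the three terms in \eqref{eq-Q-boundary} are nonnegative. At $x\in\Omega$, the numbers $R$ and $\ell$ depend only on $f|_\Omega$, while $t$ takes every real value as $f|_B$ varies. So the condition at $x$ says that
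\[
R+\frac{\ell^2}2-\ell t+\Big(\frac12-\frac1n\Big)t^2\geq0
\]
for all $t\in\R$ and all $f\in\R^\Omega$ with $f(x)=0$. For $n>2$, the minimum in $t$ is $R-\frac{\ell^2}{n-2}$, which gives \eqref{eq-interior}. For $n<2$, the inequality fails for large $t$. For $n=2$, it forces $\ell=0$ for every such $f$. The indicator function of $\Omega\setminus\{x\}$ has $\ell>0$ unless $\Omega=\{x\}$, and when $\Omega=\{x\}$ we have $R=\ell=0$, so the inequality holds. This is exactly (5).
\end{proof}

\end{document}
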